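\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Biconnected sets\\without dispersion points in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove in ZFC that there is an infinite connected subset $X$ of the plane with the following two properties:

1. $X$ stays connected when finitely many points are removed;

2. Any finitely many nondegenerate connected subsets of $X$ have an intersection which is dense in $X$.

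In particular, $X$ is biconnected and has no dispersion point. The question whether such a set exists goes back to Knaster and Kuratowski. It was answered by E.~W.~Miller in 1937 under the continuum hypothesis, and our result shows that no additional axiom is needed.
\end{abstract}

\section{Introduction}

This paper is about connected sets which cannot be cut into two connected pieces. A set is \emph{nondegenerate} if it has more than one point.

\begin{definition}
Let $X$ be a nondegenerate connected space.
\begin{enumerate}
\item $X$ is \emph{biconnected} if it is not the union of two disjoint nondegenerate connected subsets.
\item $p \in X$ is a \emph{dispersion point} if $X \setminus \{p\}$ has no nondegenerate connected subset.
\item $X$ is \emph{widely connected} if all of its nondegenerate connected subsets are dense.
\end{enumerate}
\end{definition}

Biconnected sets were introduced in 1921 by Knaster and Kuratowski \cite{KK}. Their example, the well-known fan, is biconnected because it has a dispersion point. This raised the problem of whether every biconnected set has one. In \cite{miller}, building on Swingle's construction of widely connected sets \cite{swingle}, Miller proved:

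\begin{thm}
\label{miller_thm}
If the continuum hypothesis (CH) holds, then there is a biconnected subset of the plane with no dispersion point.
\end{thm}

Rudin \cite{rudin58} obtained more from the same hypothesis, in response to a conjecture of Erd\H{o}s \cite{erdos}:

\begin{thm}
\label{rudin_thm}
If CH holds, then there is a nondegenerate connected subset of the plane in which every nondegenerate connected subset has countable complement.
\end{thm}

The role of CH in Miller's proof is to guarantee that fewer than $\cc = 2^{\aleph_0}$ nowhere dense sets cannot cover a Cantor set, so Martin's axiom would serve as well. The later examples of Rudin \cite{rudin95} and Gruenhage \cite{gruenhage} also assume CH or Martin's axiom. Widely connected sets need no such assumption, and Lipham \cite{lipham} has even found a completely metrizable one. But as far as we know, it has remained open whether the existence of a metrizable biconnected set without a dispersion point can be proved in ZFC.

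We show that it can. Below, $K \subseteq \R^2$ is Knaster's bucket-handle continuum.

\begin{thm}[ZFC]
\label{main}
There are sets $\Delta \subseteq X_0 \subseteq X \subseteq K$, with $\Delta$ countable and dense in $K$, such that:

1. $X_0 \setminus F$ is connected for every finite set $F$.

2. If $A \subseteq X$ is connected and nondegenerate, then $A$ is dense in $K$ and $\Delta \setminus A$ is nowhere dense in $K$.

3. Every nonempty open subset of $K$ contains $\cc$ points of $X \setminus X_0$.
\end{thm}

\begin{cor}
\label{plane}
There is a biconnected subset of the plane with no dispersion point. In fact, there are $2^{\cc}$ pairwise nonhomeomorphic such sets, all widely connected.
\end{cor}

\begin{proof}
Let $X_0 \subseteq Y \subseteq X$. For finite $F$, the set $Y \setminus F$ has the dense connected subset $X_0 \setminus F$. So $Y$ is connected and has no dispersion point. By condition~2, $Y$ is widely connected, and the intersection of finitely many nondegenerate connected subsets of $Y$ contains all of $\Delta$ except for a nowhere dense set. Such an intersection is dense, so $Y$ is biconnected.

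By condition~3 there are $2^{\cc}$ choices of $Y$. Each homeomorphism class contains at most $\cc$ of them, because a separable space has at most $\cc$ continuous maps into the plane.
\end{proof}

We also obtain examples of arbitrarily large dimension which are not widely connected (Corollary~\ref{high_dim}).

The outline of the construction is Miller's. In a recursion of length $\cc$, we add points to make $X$ connected, and we forbid certain closed sets to make it biconnected. The difficulty is to find the next point outside everything forbidden so far.

For this we use an idea from Goodrick and Laskowski's work on the Schr\"{o}der-Bernstein property \cite[section~3]{GL}. Their Dushnik-Miller argument also has to avoid fewer than $\cc$ nowhere dense sets at each stage. They do this in ZFC by first building a perfect set of mutually generic candidates, as in Mycielski's theorem \cite{mycielski}, so that each obstruction rules out very few candidates, and then counting. Their obstructions are cosets of countably many subgroups. Ours have no algebraic structure, so we supply a substitute: each forbidden set is built to carry its own real number, its \emph{label}, which can be read off from pairs of nearby points. Theorem~\ref{selection} shows that meager sets with distinct labels always admit a perfect set of candidates.

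Section~2 collects what we need about $K$. Section~3 proves Theorem~\ref{selection} and constructs the labelled sets (Lemma~\ref{crosscuts}). The recursion is carried out in section~4.

\section{Preliminaries}

We work in ZFC, and we use the basic facts on Baire category as in \cite{kechris}.

Let $C$ be the middle-thirds Cantor set, placed on the horizontal axis of the plane. Let $K_0$ be the union of all semicircles in the closed upper half-plane with center $1/2$ and endpoints in $C$. For $n \geq 1$, let $K_n$ be the union of all semicircles in the closed lower half-plane with center $5/(2 \cdot 3^n)$ and endpoints in $C \cap [2/3^n, 3/3^n]$. The bucket-handle continuum is $K = \bigcup_{n < \omega} K_n$.

Let $E$ be the smallest equivalence relation on $C$ which relates the two endpoints of each of these semicircles. It is generated by countably many reflections of clopen subsets of $C$, so it is a countable union of graphs of homeomorphisms between clopen subsets of $C$. Hence the $E$-classes are countable, $E$ is meager in $C^2$, and the $E$-saturation of a meager subset of $C$ is meager.

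\begin{fact}
\label{composants}
(See \cite[\S 48]{kuratowski}.) $K$ is an indecomposable continuum. Its composants correspond to the $E$-classes: each is the union of the semicircles with endpoints in one class. The composants partition $K$, each of them is connected and dense in $K$, and every proper subcontinuum of $K$ lies in one of them.
\end{fact}

Let $C_n$ be the set of left endpoints of the semicircles of $K_n$, which is a clopen subset of $C$. Parametrizing each semicircle by normalized arc length, we identify $K_n$ with $C_n \times [0,1]$. We call the second coordinate the \emph{height}. The subset $R_n = C_n \times (0,1)$ of $K_n$ is open in $K$ and misses $K_m$ for $m \neq n$.

A \emph{box} is a set $V \times I \subseteq R_n$, for some $n$, where $V \subseteq C_n$ is nonempty and clopen and $I \subseteq (0,1)$ is a nonempty open interval. Boxes are open in $K$, and every nonempty open subset of $K$ contains one.

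\begin{definition}
\begin{enumerate}
\item A \emph{separator} is a closed set $S \subseteq K$ such that $K \setminus S$ is the union of two disjoint nonempty open sets.
\item A \emph{cross-cut} of the box $V \times I$ is the graph of a continuous function $g : V \rightarrow I$.
\end{enumerate}
\end{definition}

\begin{lem}
\label{separators}
1. A dense set $Y \subseteq K$ is connected if and only if it meets every separator.

2. If $J^0$ and $J^1$ are cross-cuts of a box $V \times I$, given by functions $g^0 < g^1$, then $J^0 \cup J^1$ is a separator.

3. If $S$ is a separator, then for some $n$ and some nonempty clopen $V \subseteq C_n$, the set $S$ meets $\{x\} \times [0,1] \subseteq K_n$ for every $x \in V$.
\end{lem}

\begin{proof}
1. A dense set which misses a separator is clearly disconnected. Conversely, suppose that $Y$ is partitioned into nonempty relatively closed sets $A$ and $B$. Then the set of points of $K$ which are equidistant from $A$ and $B$ is a separator missing $Y$.

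2. The set $W = \{(x,y) : x \in V, \ g^0(x) < y < g^1(x)\}$ is nonempty and open in $K$, and $W \cup J^0 \cup J^1$ is a compact proper subset of $K$.

3. Let $P_n \subseteq C_n$ be the projection of $S \cap K_n$, a compact set. By part~1 and Fact~\ref{composants}, $S$ meets every composant. So the $E$-saturation of $\bigcup_n P_n$ is $C$. Therefore some $P_n$ is nonmeager, and it contains a nonempty clopen set.
\end{proof}

\textbf{From now on, $\Delta$ is a fixed countable subset of $\bigcup_n R_n$ which is dense in $K$, and whose points have distinct heights and lie in distinct composants.} Such a set can be chosen one point at a time, since the $E$-classes are countable.

\section{Labelled sets}

This section has two results, both proved by building a perfect set of candidates. The first will be used to choose points outside given cross-cuts, and the second to choose cross-cuts missing given points.

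\begin{definition}
Let $(Z,d)$ be a compact metric space, let $\kappa : Z^2 \rightarrow \R$, and let $\sigma \in \R$. A set $N \subseteq Z$ \emph{has label $\sigma$} (for $\kappa$) if for every $\varepsilon > 0$ there is a $\delta > 0$ such that
$$x, x' \in N \ \textup{ and } \ 0 < d(x,x') < \delta \quad \Longrightarrow \quad |\kappa(x,x') - \sigma| < \varepsilon.$$
\end{definition}

When $\Sigma$ is empty, the next theorem is Mycielski's theorem for binary relations. Note that $\Sigma$ may have size $\cc$, and that the family of sets $N_\sigma$ need not be definable in any way.

\begin{thm}
\label{selection}
Let $Z$ be a nonempty compact metric space without isolated points, let $\kappa : Z^2 \rightarrow \R$ be a bounded Borel function, and let $M_0 \subseteq Z^2$ be meager. Suppose that $\Sigma \subseteq \R$, and that for each $\sigma \in \Sigma$ we are given one meager set $N_\sigma \subseteq Z$ with label $\sigma$. Then there is a Cantor set $P \subseteq Z$ such that:

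1. $(x,x') \notin M_0$ for all distinct $x, x' \in P$;

2. $P \cap N_\sigma$ is countable for every $\sigma \in \Sigma$.
\end{thm}

\begin{proof}
In this proof, open sets are nonempty, and an \emph{interval} is a nondegenerate closed interval with rational endpoints. Fix a countable base for $Z$. Say that an interval $I$ is \emph{persistent} on an open set $U \subseteq Z$ if $\kappa^{-1}(I) \cap V^2$ is nonmeager for every open $V \subseteq U$. This is preserved when $U$ shrinks or $I$ grows. An interval containing the range of $\kappa$ is persistent on $Z$.

\begin{claim}
\label{refine}
Suppose that $I$ is persistent on $U$.

(A) There are arbitrarily short intervals $I' \subseteq I$ which are persistent on some open subset of $U$.

(B) There are disjoint basic open sets $U_0, U_1 \subseteq U$ such that $(U_0 \times U_1) \setminus \kappa^{-1}(I)$ is meager.
\end{claim}

\begin{proof}
Let $I'$ and $I''$ be the two halves of $I$. If $I'$ is not persistent on $U$, then $\kappa^{-1}(I') \cap V^2$ is meager for some open $V \subseteq U$, and then $I''$ is persistent on $V$. Repeating this gives (A).

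The Borel set $\kappa^{-1}(I) \cap U^2$ is nonmeager, so it is comeager in some open subset of $U^2$. The diagonal is closed and nowhere dense, so this open set contains a basic rectangle missing the diagonal. This gives (B).
\end{proof}

Let $M$ be the union of $M_0$ and all \emph{meager} sets of the form $(U_0 \times U_1) \setminus \kappa^{-1}(I)$, where $U_0, U_1$ are basic open sets and $I$ is an interval. There are only countably many of these, so $M$ is meager. We distinguish two cases.

\textbf{Case 1:} There are $\sigma_0 \in \R$ and an open set $U_*$ such that every interval with $\sigma_0$ in its interior is persistent on $U_*$. In this case, if $\sigma_0 \in \Sigma$, we add the meager set $N_{\sigma_0} \times Z$ to $M$.

\textbf{Case 2:} There are no such $\sigma_0$ and $U_*$.

\begin{claim}
\label{split}
In Case 2, if $I$ is persistent on $U$, then $I$ has two disjoint subintervals, each of which is persistent on some open subset of $U$.
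\end{claim}

\begin{proof}
Let $\mathcal{I}$ be the family of subintervals of $I$ which are persistent on some open subset of $U$. If any two members of $\mathcal{I}$ meet, then, being compact intervals, they all have a common point $\sigma_0$. Let $I'$ be an interval with $\sigma_0$ in its interior, and let $V \subseteq U$ be open. By (A), arbitrarily short members of $\mathcal{I}$ are persistent on open subsets of $V$. A short enough one lies inside $I'$, so $\kappa^{-1}(I') \cap V^2$ is nonmeager. Thus $I'$ is persistent on $U$, and we are in Case~1.
\end{proof}

Cover $M$ by closed nowhere dense sets $F_0 \subseteq F_1 \subseteq \ldots \subseteq Z^2$. We choose open sets $U_s$ and intervals $I_s$, for $s \in 2^{<\omega}$, such that:
\begin{enumerate}
\item[(a)] $I_s$ is persistent on $U_s$;
\item[(b)] $\overline{U_{s0}}$ and $\overline{U_{s1}}$ are disjoint subsets of $U_s$ of diameter less than $2^{-|s|}$, and $I_{s0}$ and $I_{s1}$ are subintervals of $I_s$ of length less than $2^{-|s|}$;
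\item[(c)] $U_{s0} \times U_{s1} \subseteq \kappa^{-1}(I_s) \cup M$;
\item[(d)] $(U_s \times U_t) \cap F_k = \emptyset$ for all distinct $s, t \in 2^k$;
\item[(e)] in Case 1, $U_s \subseteq U_*$ and $\sigma_0$ is interior to $I_s$; in Case 2, $I_{s0} \cap I_{s1} = \emptyset$.
\end{enumerate}

Start with $U_*$ in Case~1 or $Z$ in Case~2, together with a sufficiently large interval. Suppose that level $k$ has been chosen and $s \in 2^k$. By (B) there are disjoint open $V_0, V_1 \subseteq U_s$ with $V_0 \times V_1 \subseteq \kappa^{-1}(I_s) \cup M$.

In Case~1, let $I_{s0} = I_{s1}$ be a short subinterval of $I_s$ with $\sigma_0$ in its interior. In Case~2, Claim~\ref{split} gives disjoint $I', I'' \subseteq I_s$ which are persistent on open subsets of $V_0$. Use (A) to find a short $I_{s1} \subseteq I_s$, persistent on an open subset of $V_1$, whose length is less than the distance between $I'$ and $I''$. Then $I_{s1}$ misses one of $I'$ and $I''$. Inside that one, (A) gives a short $I_{s0}$ which is persistent on an open subset of $V_0$.

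In both cases we now have open sets $U_{si} \subseteq V_i$ on which $I_{si}$ is persistent. Since $F_{k+1}$ is nowhere dense, finitely many further shrinkings of the open sets at level $k+1$ give (b) and (d). Shrinking does not disturb the other conditions.

For $b \in 2^\omega$, let $z_b$ be the point of $\bigcap_k U_{b \res k}$, and let $\tau(b)$ be the point of $\bigcap_k I_{b \res k}$. Then $P = \{z_b : b \in 2^\omega\}$ is a Cantor set. By (d), no pair of distinct points of $P$ lies in $M$, which proves part~1.

\begin{claim}
\label{accumulation}
If $z_b$ is an accumulation point of $P \cap N_\sigma$, then $\sigma = \tau(b)$.
\end{claim}

\begin{proof}
Fix $k$. The set $P \cap N_\sigma \cap U_{b \res k}$ contains pairs of distinct points $x, x'$ at arbitrarily small distance. After exchanging them if necessary, we have $(x,x') \in U_{s0} \times U_{s1}$ for some $s$ extending $b \res k$. By (c), $\kappa(x,x') \in I_s \subseteq I_{b \res k}$. Since $N_\sigma$ has label $\sigma$ and $I_{b \res k}$ is closed, $\sigma \in I_{b \res k}$.
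\end{proof}

In Case~1, $\tau$ is constant with value $\sigma_0$. So for $\sigma \neq \sigma_0$, the set $P \cap N_\sigma$ has no accumulation point in the compact set $P$, and is finite. If $\sigma_0 \in \Sigma$, then $P \cap N_{\sigma_0}$ is empty, because $N_{\sigma_0} \times Z \subseteq M$. In Case~2, $\tau$ is injective. So each $P \cap N_\sigma$ has at most one accumulation point in $P$, and is countable.
\end{proof}

\begin{remark}
It is essential that the labels be distinct. If $\kappa$ is identically $0$, then every set has label $0$, and no Cantor set has countable intersection with every meager set. A related device, giving two families of perfect sets incompatible shapes so that their members have small intersections, is used by Brendle \cite{brendle} to compare tree ideals in ZFC.
\end{remark}

Next we attach labels to cross-cuts. For $y, y' \in [0,1]$, put
$$\theta(y,y') = \sin \frac{1}{|y - y'|} \quad \textup{if } y \neq y', \qquad \theta(y,y) = 0.$$
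This function is bounded, Borel and symmetric, and it is continuous off the diagonal. We say that the cross-cut given by $g : V \rightarrow I$ \emph{has label $\sigma$} if $V$ has label $\sigma$ for the function $(x,x') \mapsto \theta(g(x), g(x'))$.

\begin{lem}
\label{crosscuts}
Let $V \times I$ be a box, and let $D \subseteq \Delta$ be such that $D \cap (V \times I)$ is dense in it. Let $\sigma \in [-1,1]$, and let $Y \subseteq K \setminus \Delta$ have size less than $\cc$. Then $V \times I$ has a cross-cut $J$ with label $\sigma$ such that $J \cap \Delta \subseteq D$, the set $J \cap \Delta$ is dense in $J$, and $J \cap Y = \emptyset$.
\end{lem}

\begin{proof}
We build cross-cuts $J_b$, for $b \in 2^\omega$, which have all the required properties except perhaps the last, and such that the sets $J_b \setminus \Delta$ are pairwise disjoint. One of them must then miss $Y$.

Identify $V$ with $2^\omega$ by a homeomorphism. By compactness, this does not affect labels. Write $[s]$ for the clopen set determined by $s \in 2^{<\omega}$, and enumerate $\Delta$ as $\{d_l : l < \omega\}$.

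For each $k$ and all $t, s \in 2^k$, we choose a point $p(t,s) \in D \cap ([s] \times I)$, called a \emph{pin}. We also choose a closed interval $I(t,s) \subseteq I$, of length at most $2^{-k}$, with the height of $p(t,s)$ in its interior. Here $t$ will be an initial segment of $b$. We require the following, for $t, s \in 2^k$ and $i, j \in \{0,1\}$:
\begin{enumerate}
\item[(i)] $I(tj, si) \subseteq I(t,s)$. If $p(t,s) \in [si] \times I$, then $p(tj,si) = p(t,s)$. Otherwise $p(tj,si)$ is \emph{new}, meaning that it is not the pin of any other pair of level at most $k+1$.
\item[(ii)] Two intervals of the same level with different pins are disjoint.
\item[(iii)] If $l < k$ and $d_l \in [s] \times I(t,s)$, then $d_l = p(t,s)$.
\item[(iv)] $|\theta(y,y') - \sigma| < 2^{-k}$ for all $y \in I(tj,s0)$ and $y' \in I(tj,s1)$.
\end{enumerate}

At level $0$, take any pin and any suitable interval. Suppose that level $k$ has been chosen. Fix $t, s \in 2^k$, let $y$ be the height of $p(t,s)$, and let $i$ be the digit for which $p(t,s) \notin [si] \times I$. The function $r \mapsto \sin(1/r)$ takes the value $\sigma$ at arbitrarily small $r > 0$. So the open set
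$$O = \{y' \in \operatorname{int} I(t,s) : y' \neq y \textup{ and } |\theta(y,y') - \sigma| < 2^{-k}\}$$
is nonempty, and $D \cap ([si] \times O)$ is infinite. We take the new pins $p(t0,si)$ and $p(t1,si)$ from this set, one at a time, avoiding the finitely many pins already chosen.

Once this has been done for all $t$ and $s$, any sufficiently short intervals around the heights of the pins satisfy (i)--(iv). For (ii) and (iii), this is because the points of $\Delta$ have distinct heights. For (iv), it is because $\theta$ is continuous off the diagonal.

For $b, x \in 2^\omega$, let $g_b(x)$ be the point of $\bigcap_k I(b \res k, x \res k)$, and let $J_b$ be the graph of $g_b$. The function $g_b$ varies by at most $2^{-k}$ on each $[s]$ with $s \in 2^k$, so it is continuous. By (iv), $J_b$ has label $\sigma$. By (i), each pin $p(b \res k, s)$ lies on $J_b$, so $J_b \cap \Delta$ is dense in $J_b$. By (iii), every point of $J_b \cap \Delta$ is a pin, and so belongs to $D$.

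Finally, suppose that $b \neq b'$ and $(x,y) \in J_b \cap J_{b'}$. By (ii),
$$p(b \res k, x \res k) = p(b' \res k, x \res k) \quad \textup{for every } k.$$
As soon as $b \res k \neq b' \res k$, this pin belongs to two different pairs of level $k$, so it is not new. By (i), the sequence $p(b \res k, x \res k)$ is therefore eventually constant. It converges to $(x,y)$, so $(x,y) \in \Delta$.
\end{proof}

\section{Biconnected sets}

We now combine the results of section~3. Call a cross-cut $J$ \emph{anchored} if $J \cap \Delta$ is dense in $J$. The next lemma does the work which CH does in Theorem~\ref{miller_thm}.

\begin{lem}
\label{next_point}
Let $S$ be a separator such that $S \cap \Delta$ is finite. Let $\Sigma \subseteq [-1,1]$ have size less than $\cc$, and for each $\sigma \in \Sigma$, let $J_\sigma$ be an anchored cross-cut with label $\sigma$. Then $S \setminus \bigcup_{\sigma \in \Sigma} J_\sigma$ meets $\cc$ different composants.
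\end{lem}

\begin{proof}
Take $n$ and $V \subseteq C_n$ as in Lemma~\ref{separators}(3), and work in $K_n = C_n \times [0,1]$. For $x \in V$, let $f(x)$ be the least $y$ such that $(x,y) \in S$. Since $S$ is compact, $f$ is lower semicontinuous. Hence $\kappa(x,x') = \theta(f(x),f(x'))$ is a bounded Borel function on $V^2$. For $\sigma \in \Sigma$, let
$$N_\sigma = \{x \in V : (x,f(x)) \in J_\sigma\}.$$

We check that $N_\sigma$ is meager and has label $\sigma$ for $\kappa$. If $J_\sigma \subseteq R_m$ with $m \neq n$, then $N_\sigma$ is empty. So suppose that $J_\sigma \subseteq R_n$. On $N_\sigma$, the function $f$ agrees with the function defining $J_\sigma$, and so $N_\sigma$ has label $\sigma$.

The cross-cut $J_\sigma$ is anchored and has no isolated points, so each of its nonempty relatively open subsets contains infinitely many points of $\Delta$. Therefore the closed set $S \cap J_\sigma$ is nowhere dense in $J_\sigma$. The projection to $C_n$ maps $J_\sigma$ homeomorphically onto a clopen set, and $N_\sigma$ lies in the image of $S \cap J_\sigma$. So $N_\sigma$ is nowhere dense.

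Apply Theorem~\ref{selection} with $Z = V$ and $M_0 = E \cap V^2$ to get a Cantor set $P$. The points $(x,f(x))$, for $x \in P$, belong to $S$ and lie in distinct composants. At most $|\Sigma| \cdot \aleph_0 < \cc$ of them belong to $\bigcup_{\sigma \in \Sigma} J_\sigma$.
\end{proof}

\textit{Proof of Theorem~\ref{main}:}
Let $\mathcal{S}$ be the family of separators which contain only finitely many points of $\Delta$. Every box $V \times I$ contains a member of $\mathcal{S}$, namely $V \times \{y,y'\}$ for any distinct $y, y' \in I$. Since $K$ has only $\cc$ closed subsets, we can list $\mathcal{S}$ as $\langle S_\alpha : \alpha < \cc \rangle$ with each member occurring $\cc$ times.

Let $\langle (B_\alpha, D_\alpha) : \alpha < \cc \rangle$ list all pairs $(B,D)$ such that $B$ is a box and $D \subseteq \Delta \cap B$ is dense in $B$. Fix pairwise distinct numbers $\sigma^i_\alpha \in [-1,1]$, for $\alpha < \cc$ and $i < 2$.

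By recursion on $\alpha < \cc$, we choose cross-cuts $J^0_\alpha, J^1_\alpha$ of $B_\alpha$ and points $a^0_\alpha, a^1_\alpha \in S_\alpha$ so that:
\begin{enumerate}
\item[(I)] $J^i_\alpha$ is anchored, has label $\sigma^i_\alpha$, and satisfies $J^i_\alpha \cap \Delta \subseteq D_\alpha$;
\item[(II)] $J^0_\alpha \cup J^1_\alpha$ is a separator;
\item[(III)] none of the chosen points lies on any of the chosen cross-cuts;
\item[(IV)] the points $a^i_\alpha$ lie in pairwise distinct composants, none of which meets $\Delta$.
\end{enumerate}

At stage $\alpha$, write $B_\alpha = V \times I$, and take nonempty open intervals $I^0, I^1 \subseteq I$ with $I^0$ entirely below $I^1$. The set $Y = \{a^i_\beta : \beta < \alpha, \, i < 2\}$ misses $\Delta$ and has size less than $\cc$. So Lemma~\ref{crosscuts} gives cross-cuts $J^i_\alpha$ of $V \times I^i$ which satisfy (I) and miss $Y$. Condition (II) holds by Lemma~\ref{separators}(2).

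The cross-cuts $J^i_\beta$ with $\beta \leq \alpha$ are anchored, have distinct labels, and are fewer than $\cc$ in number. By Lemma~\ref{next_point}, the part of $S_\alpha$ outside them meets $\cc$ composants. Fewer than $\cc$ composants meet $\Delta \cup Y$. So we can choose $a^0_\alpha$ and $a^1_\alpha$ while preserving (III) and (IV). This completes the recursion.

Let
$$X_0 = \Delta \cup \{a^0_\alpha : \alpha < \cc\}, \qquad X = X_0 \cup \{a^1_\alpha : \alpha < \cc\}.$$

Every separator contains infinitely many points of $X_0$: either it contains infinitely many points of $\Delta$, or it equals $S_\alpha$ for $\cc$ values of $\alpha$. So if $F$ is finite, the dense set $X_0 \setminus F$ meets every separator, and condition~1 follows from Lemma~\ref{separators}(1). Likewise, every box contains a member of $\mathcal{S}$, and hence $\cc$ of the points $a^1_\alpha$. This is condition~3.

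For condition~2, let $A \subseteq X$ be connected and nondegenerate. By (IV) and the choice of $\Delta$, the set $X$ has at most one point in each composant. So the continuum $\overline{A}$ meets two composants, and $\overline{A} = K$ by Fact~\ref{composants}.

Suppose that $\Delta \setminus A$ is somewhere dense. Then there is a box $B$ in which $D = (\Delta \setminus A) \cap B$ is dense, and $(B,D) = (B_\alpha,D_\alpha)$ for some $\alpha$. By (I) and (III),
$$X \cap (J^0_\alpha \cup J^1_\alpha) \subseteq D_\alpha \subseteq K \setminus A.$$
Thus the dense connected set $A$ misses the separator $J^0_\alpha \cup J^1_\alpha$, contradicting Lemma~\ref{separators}(1). $\square$

\medskip

The spare points in $X \setminus X_0$ can be used to produce examples of a different kind.

\begin{cor}
\label{high_dim}
For every $n \geq 1$, there is a biconnected subset of $\R^{n+2}$ which has no dispersion point, is not widely connected, and has dimension at least $n$.
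\end{cor}

\begin{proof}
Let $Z = K \times [0,1]^n$, with projection $\pi : Z \rightarrow K$. Call a closed set $T \subseteq Z$ \emph{large} if $\pi(T)$ has nonempty interior in $K$. List the large sets as $\langle T_\alpha : \alpha < \cc \rangle$, each occurring infinitely often. By condition~3 of Theorem~\ref{main}, we can choose distinct points $p_\alpha \in \pi(T_\alpha) \cap (X \setminus X_0)$. Define $\varphi : X \rightarrow [0,1]^n$ so that $(p_\alpha, \varphi(p_\alpha)) \in T_\alpha$ for all $\alpha$, and $\varphi = 0$ at all other points. Let $X'$ be the graph of $\varphi$. It meets every large set in an infinite set, and in particular it is dense in $Z$.

Suppose that $X' \setminus F$ is disconnected for some finite $F$. As in Lemma~\ref{separators}(1), there is a closed $T \subseteq Z$ with $T \cap X' \subseteq F$ whose complement is the union of disjoint nonempty open sets $U_0$ and $U_1$. Then $T$ is not large, so $\pi(T)$ is nowhere dense. Let $W_i = \pi(U_i) \setminus \pi(T)$, a nonempty open set. The fibers of $\pi$ are connected, so $\pi^{-1}(W_i) \subseteq U_i$. Thus $W_0$ and $W_1$ are disjoint, and their union is dense in $K$. It follows that $S = \overline{W_0} \cap \overline{W_1}$ is a separator, and
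$$\pi^{-1}(S) \subseteq \overline{U_0} \cap \overline{U_1} \subseteq T.$$
So $S \cap X$ is finite, which contradicts condition~1 and Lemma~\ref{separators}(1).

Therefore $X'$ is connected and has no dispersion point. It is biconnected because $\pi$ maps it continuously and bijectively onto the biconnected set $X$. It is not widely connected, since $X_0 \times \{0\}$ is a connected subset which is not dense.

Finally, suppose that $\dim X' < n$. Then there are closed sets $L_1, \ldots, L_n \subseteq Z$ such that $L_i$ separates $K \times \{y : y_i = 0\}$ from $K \times \{y : y_i = 1\}$ in $Z$, and $X' \cap \bigcap_i L_i = \emptyset$ (see \cite[III.5]{HW}). But closed sets separating the $n$ pairs of opposite faces of $[0,1]^n$ always have a common point (see \cite[IV.1]{HW}). So $\bigcap_i L_i$ meets every fiber of $\pi$. It is therefore large and meets $X'$, a contradiction.
\end{proof}

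\begin{remark}
Theorem~\ref{main} says that a nondegenerate connected subset of $X$ contains almost all of $\Delta$, but such a subset may omit $\cc$ other points, as $X_0$ does. So we have removed CH from Theorem~\ref{miller_thm}, but not from Theorem~\ref{rudin_thm}. Our construction also uses a well-ordering of the reals, and gives no information about definable examples.
\end{remark}

\begin{quest}
1. Is the conclusion of Theorem~\ref{rudin_thm} provable in ZFC?

2. Does every biconnected Borel subset of the plane have a dispersion point?
\end{quest}

\end{document}
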